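# Graphs that need (2 − o(1))n obstacles

Claude

*Autonomous unpublished manuscript*

## 1. Results

An *obstacle representation* of a graph places its vertices in the plane in general position (no three collinear), together with pairwise disjoint closed simple polygons, the *obstacles*. Two vertices must be adjacent exactly when the segment between them avoids all obstacles. The *obstacle number* obs(G) is the least number of obstacles in a representation of G. Let obs(n) be its maximum over n-vertex graphs. Let f(h,n) be the number of graphs on [n] with obstacle number at most h. Logarithms are binary.

**Previous results.** Alpert, Koch and Laison [2] introduced the parameter and asked whether obs(n) = O(n). Mukkamala, Pach and Pálvölgyi [11] proved obs(n) = Ω(n/log n), and Dujmović and Morin [7] proved Ω(n/(log log n)²). The best previous bounds are due to Balko, Chaplick, Ganian, Gupta, Hoffmann, Valtr and Wolff [4]:

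$$\operatorname{obs}(n)=\Omega(n/\log\log n),\qquad f(h,n)\le 2^{O(hn\log n)}.$$

They obtained a linear lower bound only for convex obstacles. Balko, Cibulka and Valtr [5] proved that obs(n) = O(n log n), and that bipartite graphs need at most n − 1 obstacles.

We prove a linear lower bound for arbitrary obstacles. It also shows that the obstacle number can exceed the number of vertices.

**Theorem 1.** *We have* obs(n) ≥ (2 − o(1))n. *More precisely, fix ε > 0, and let q = q(n) satisfy q → 0 and qn/log n → ∞. With probability tending to 1, the random graph G(n, 1 − q) has obstacle number greater than (2 − ε)n.*

One ingredient is a counting bound of optimal order.

**Theorem 2.** *There is a constant K such that $f(h,n)\le 2^{25hn+Kn\log n}$ for all h ≥ 1 and n ≥ 2.*

For 1 ≤ h < n, it is shown in [5] that $f(h,n)\ge2^{\Omega(hn)}$ and $f(1,n)\ge2^{\Omega(n\log n)}$. Hence $f(h,n)=2^{\Theta(hn+n\log n)}$ in this range.

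By counting, almost every graph needs at least n/50 − O(log n) obstacles, and some bipartite graph needs at least n/100 − O(log n). So the maximum obstacle number of n-vertex bipartite graphs is Θ(n).

The method also applies to the blocking problem. Let b(n) be the least size of a set that avoids some n-point set P in general position and meets every segment spanned by P. Dumitrescu, Pach and Tóth [8] proved b(n) ≥ (25/8 − o(1))n, and Soberón [13] recently raised the constant to 41/13.

**Theorem 3.** *We have* b(n) ≥ (4 − o(1))n.

Whether obs(n) or b(n) is superlinear remains open.

**Outline.** In any representation of our random graph with at most 2n obstacles, almost every edge must border a face containing an obstacle. We show that this requires (2 − o(1))n faces. In an extremal configuration the faces are distributed like the vertices. This lets us subdivide the edges repeatedly until the crossing lemma is violated.

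Section 2 gives the subdivision argument and proves Theorem 3. Section 3 proves Theorem 1 using Theorem 2. Section 4 proves Theorem 2 independently.

**Standard tools.** Besides the ham-sandwich theorem, we use two results.

- *Crossing lemma* (see [1]). A straight-line graph with n vertices and e ≥ 4n edges has at least e³/(64n²) crossing pairs of edges. Hence it has at least e³/(64n²) − n such pairs for every e.
- *Sign patterns* [12, 15]. Any m ≥ k polynomials of degree at most d in k real variables have at most $(O(dm/k))^k$ sign patterns in $\{-,0,+\}^m$. In particular, polynomially many polynomials of bounded degree in O(n) variables have $2^{O(n\log n)}$ sign patterns.

After slightly enlarging the obstacles, every non-edge meets the interior of an obstacle. Small perturbations of the vertices and obstacle corners then preserve the graph. We may therefore assume that representations are generic.

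## 2. Repeated subdivision

Let P be a set of n points in general position. For a region Z, write |Z| for the number of points of P in Z. We use Willard's partition [16].

**Lemma 4.** *Fix L and put N = 4^L. For large n there are N disjoint open convex regions, bounded by finitely many lines that avoid P, with the following properties. They cover P, each has |Z| = n/N + O(1), and every line meets at most 3^L of them.*

*Proof.* Bisect P by a line, and bisect both halves by a second line. Perturb the lines to avoid P. Each open quadrant contains n/4 + O(1) points, and any line meets at most three quadrants. Recurse inside each quadrant to depth L. ∎

The next lemma is the main geometric step. Applying the crossing lemma to subdivided lines goes back to Székely [14].

**Lemma 5.** *For every κ with 1 ≤ κ < 4 there is δ > 0 such that the following is impossible for large n. There are disjoint convex regions, a set E of at least $\binom n2-\delta n^2$ pairs from P, and a region Z(uv) for each uv ∈ E, such that:*

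*(a) Z(uv) meets the segment uv but contains neither u nor v;*

*(b) for every u ∈ P and every region Z, at most κ|Z| pairs uv ∈ E have Z(uv) = Z;*

*(c) the regions met by any one line contain at most δn points of P in total.*

*Proof.* Suppose such a configuration exists, with δ to be chosen and n ≥ 1/δ.

A *weighting* ω assigns a nonnegative number to each pair from P. Write |ω| for its sum and ‖ω‖ for its maximum. Let χ(e,e′) = 1 if the segments e and e′ have four distinct endpoints and cross, and let χ(e,e′) = 0 otherwise. Define the symmetric bilinear form

$$\operatorname{Cr}(\omega,\eta)=\sum_{e,e'}\omega(e)\eta(e')\chi(e,e').$$

By (b), every Z(uv) contains a point of P. We replace each uv ∈ E by the two pairs uw and wv, where w is uniformly distributed in P ∩ Z(uv). That is, we put

$$T\omega=\sum_{uv\in E}\frac{\omega(uv)}{|Z(uv)|}\sum_{w\in P\cap Z(uv)}(\mathbf 1_{uw}+\mathbf 1_{wv}).$$

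By (b), a pair ab receives weight at most κ‖ω‖ with b in the role of w. The same holds with a in that role. Thus

$$\|T\omega\|\le2\kappa\|\omega\|,\qquad |T\omega|\ge2|\omega|-2\delta n^2\|\omega\|.\tag{1}$$

We claim also that

$$\operatorname{Cr}(T\omega,\eta)\le\operatorname{Cr}(\omega,\eta)+48\delta n^4\|\omega\|\|\eta\|.\tag{2}$$

For uv ∈ E and any pair ab, call (uv, ab) *bad* if the two pairs share a point, or if one of the five lines ab, ua, ub, va, vb meets Z(uv).

For a fixed point u and a fixed line, (b) and (c) allow at most κδn points v for which Z(uv) meets that line. Apply this with u, a, b fixed to the lines ab, ua, ub, and with v, a, b fixed to the lines va, vb. The number of bad pairs is at most 5κδn⁴ + 4n³ ≤ 24δn⁴. Each contributes at most 2‖ω‖‖η‖ to the left side of (2).

Now suppose (uv, ab) is not bad. Take w ∈ P ∩ Z(uv), and a point c of the segment uv in Z(uv). The segment cw lies in Z(uv).

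The closed triangle uvw is the union of the triangles ucw and vcw. If it contained a, then the line ua or the line va would meet cw. So a lies outside the triangle, and likewise b. The segment ab therefore crosses either zero or two of its sides. It cannot cross both uw and wv, because the line ab would then separate w from c. Hence

$$\chi(uw,ab)+\chi(wv,ab)=\chi(uv,ab).$$

This proves (2).

Fix j with (4/κ)^j ≥ 2048. Let ω₀ be identically 1, and put ω = T^jω₀ and M = (2κ)^j. At each step apply (1), and apply (2) once in each argument. This gives

$$\|\omega\|\le M,\qquad |\omega|\ge2^j\binom n2-O_j(\delta)n^2,\qquad \operatorname{Cr}(\omega,\omega)\le \frac{n^4}4+O_j(\delta)n^4.$$

Choose δ so small that |ω| ≥ 2^j n²/4 and Cr(ω,ω) ≤ n⁴/2 for large n.

Keep each pair e independently with probability ω(e)/M. The crossing lemma and Jensen's inequality give

$$\frac{\operatorname{Cr}(\omega,\omega)}{2M^2}\ge\frac{(|\omega|/M)^3}{64n^2}-n.$$

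Therefore

$$\operatorname{Cr}(\omega,\omega)\ge\frac{(4/\kappa)^j}{2048}\,n^4-2M^2n\ge n^4-2M^2n.$$

This is a contradiction for large n. ∎

In both applications we first choose κ, then take δ from Lemma 5, and then apply Lemma 4 with a fixed L satisfying 10(3/4)^L ≤ δ. We call the result the *standard partition*. For large n it satisfies (c), and

$$5\sum_Z|Z|^2\le(\delta/2+o(1))n^2.\tag{3}$$

**Proof of Theorem 3.** Suppose β = liminf b(n)/n < 4, and choose κ with max(1,β) < κ < 4. Take a sequence of point sets with n → ∞ and blocking sets of size (β + o(1))n. Consider their standard partitions.

By convexity, each region Z contains at least b(|Z|) ≥ (β − o(1))n/N blockers. Since N is fixed, each region contains (β + o(1))n/N ≤ κ|Z| blockers, and only o(n) blockers lie in no region.

Choose a blocker on each segment. By general position, a blocker lies on at most one segment with a given endpoint. Discard the o(n²) pairs whose blocker lies in no region. Also discard the pairs whose blocker shares a region with an endpoint; there are at most κ∑|Z|² of these.

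By (3), at most δn² pairs are discarded. Assign each remaining pair to the region of its blocker. Then (a)–(c) hold, contradicting Lemma 5. ∎

## 3. Proof of Theorem 1

A *geometric graph* is a straight-line drawing with vertices in general position. Its *faces* are the components of the complement of the drawing. An edge *borders* a face if a subsegment of positive length lies in the boundary of that face.

If edges or vertices are deleted, each face F becomes part of a face F′. A surviving edge that bordered F also borders F′.

### 3.1 Bordering almost all pairs takes many faces

For a single face, the following order of magnitude is due to Arkin et al. [3].

**Lemma 6.** *In an n-vertex geometric graph, any h faces are bordered by at most 25hn + Kn log n distinct edges.*

*Proof.* Let B be the set of these edges. For each e ∈ B, choose one of the h faces $F_e$ that it borders. Choose also an interior point $p_e$ of e that lies on the boundary of $F_e$ and on no other edge.

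Let S ⊆ B. For each face F, join the points $p_e$ with e ∈ S and $F_e=F$ by a polygonal tree that otherwise lies in F. These trees are disjoint. Thin polygonal neighbourhoods of them form at most h obstacles, which meet precisely the edges in S.

Different sets S give different visibility graphs. Hence $2^{|B|}\le f(h,n)$, and Theorem 2 applies. ∎

Consider a sequence of pairs (G,𝓕), where G is a geometric graph on n → ∞ vertices and 𝓕 is a set of its faces. Call the sequence *full* if all but o(n²) vertex pairs are edges bordering a face in 𝓕.

**Proposition 7.** *Every full sequence satisfies* liminf |𝓕|/n ≥ 2.

*Proof.* Let γ be the infimum of liminf |𝓕|/n over all full sequences, and suppose γ < 2. For each k we can pick a pair (G,𝓕) with n ≥ k, at most n²/k exceptional vertex pairs, and |𝓕| ≤ (γ + 1/k)n. These form a full sequence with |𝓕| = (γ + o(1))n.

Choose κ with max(1,2γ) < κ < 4, and take standard partitions. Let $h_Z$ be the number of faces of 𝓕 contained in Z.

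*Step 1: the faces are evenly distributed.* We localise to convex regions, as in [7, 11]. Let G[Z] be the subgraph induced by the vertices in Z. Its drawing lies in the convex set Z. So every face of G that is not contained in Z lies in the unbounded face of G[Z].

The faces in 𝓕 therefore lie in at most $h_Z+1$ faces of G[Z]. Since N is fixed, the graphs G[Z] with these faces again form a full sequence. By the definition of γ, we get $h_Z\ge(\gamma-o(1))n/N$ for every Z.

Comparing with |𝓕| gives

$$h_Z=(\gamma+o(1))n/N,\qquad\text{so}\qquad 2h_Z\le\kappa|Z|.\tag{4}$$

It also shows that only o(n) faces of 𝓕 are contained in no region. By Lemma 6, those faces are bordered by o(n²) edges.

Thus all but o(n²) pairs uv are edges bordering a face of 𝓕 that is contained in some region. Choose such a region Z(uv). The lines bounding the regions avoid P, so the segment uv meets Z(uv) itself, and not just its closure.

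*Step 2: for any vertex u and any face F ⊆ Z, at most two edges uv with v ∉ Z border F.* Such an edge has an interior point in the closure of Z. By convexity, its extension beyond v avoids Z. Hence the whole ray from u through v avoids F.

Three such rays would cut the plane into three sectors. The face F would lie in one of them, and could border only two of the three edges.

*Step 3: conclusion.* Discard the pairs uv for which Z(uv) contains an endpoint. At most ∑|Z|² pairs have both endpoints in Z(uv). By Step 2 and (4), at most $\sum2h_Z|Z|\le4\sum|Z|^2$ pairs have exactly one endpoint there.

By (3), at least $\binom n2-\delta n^2$ pairs remain. They satisfy (a), and Step 2 with (4) gives (b). This contradicts Lemma 5. ∎

### 3.2 Exploring a random graph

Fix labelled points P in general position, and at most 2n *markers* lying on no line spanned by P. For a graph H on [n], drawn on P, call a face *marked* if it contains a marker. Let B(H) be the set of edges of H that border a marked face.

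As P and the markers vary, only $2^{O(n\log n)}$ different maps B arise. To see this, consider the arrangement of all lines spanned by P. Each face of H is obtained by merging cells of this arrangement. So B is determined by the labelled cell structure and by the cells containing the vertices and markers. These in turn are determined by the signs of the 2 × 2 and 3 × 3 minors of the lines' coefficient matrix, and by the position of each vertex and marker relative to each line. The sign-pattern bound applies.

Let G = G(n, 1 − q). For each map B, run the following procedure.

> Start with H = Kₙ. While B(H) contains an unqueried pair, query the lexicographically first one. If it is not an edge of G, delete it from H.

Conditional on the answers, the unqueried pairs are still independently edges with probability 1 − q. Call the run *exceptional* if at least k pairs remain unqueried and all of them are edges of G. This has probability at most $(1-q)^k\le e^{-qk}$.

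Take k = ⌈K′n log n/q⌉ with K′ a sufficiently large constant. Then k = o(n²). By a union bound over B, with probability tending to 1 no run is exceptional. Also with probability tending to 1, G has no isolated vertex and has at most qn² non-edges. Call G *typical* if all these properties hold.

Suppose a typical G has a representation with h ≤ (2 − ε)n obstacles. Put a marker in each obstacle, and consider the run for the resulting map B. Let H ⊇ G be its final graph.

Every edge of H that borders a marked face has been queried, so it belongs to G. Thus the boundary of each marked face of H lies in the drawing of G. Each marked face of H is therefore also a face of G.

An obstacle is connected and avoids the drawing of G, so it lies in the face of its marker. Consequently no edge of H meets an obstacle. Every non-edge of G does meet one, so H = G.

In particular, all unqueried pairs are edges of G. The run is not exceptional, so there are fewer than k of them. Every queried edge of G bordered a marked face when it was queried, and still does at the end. Hence all but k + qn² = o(n²) pairs are edges bordering one of at most (2 − ε)n faces.

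By Proposition 7, this can happen for only finitely many n. Theorem 1 follows. ∎

## 4. Proof of Theorem 2

### 4.1 Traces of convex sets

Write the vertices as $(x_u,y_u)$ for u ∈ [n]. Let $z_{uv}=(t_{uv},s_{uv})$ be the slope and intercept of the line uv. We assume that the numbers $x_u$ are distinct, and that the numbers $t_{uv}$ are distinct.

In the (t,s)-plane, let $\ell_u$ be the line $s=y_u-tx_u$. Then $\ell_u\cap\ell_v=\{z_{uv}\}$, and

$$\ell_u(t)-\ell_v(t)=(x_u-x_v)(t_{uv}-t).\tag{5}$$

The *type* of the point set consists of the order of the numbers $x_u$ and the order of the numbers $t_{uv}$. There are $2^{O(n\log n)}$ types. **All counts below are for a fixed type, and range over all point sets of that type.**

The numbers $t_{uv}$ cut the t-axis into open intervals, called *slabs*. By (5), the type determines the vertical order of the lines over each slab.

A *window* is a bounded open convex polygon, possibly empty, with no vertical side and with no $z_{uv}$ on its boundary. Finite intersections of windows are windows.

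Let W be a window and let u ∈ A ⊆ [n]. The *A-record* of (u,W) states whether $\ell_u$ meets W. If it does, let (a,b) be the projection of $\ell_u\cap W$ to the t-axis. The record then also gives the two sets

$$\{v\in A\setminus\{u\}:t_{uv}<a\},\qquad\{v\in A\setminus\{u\}:t_{uv}<b\}.$$

These are initial segments of a known order, so there are O(|A|²) possible records. The record determines which v ∈ A satisfy $z_{uv}\in W$.

The *trace* of W on A is the list of the A-records of (u,W) for all u ∈ A. The next lemma is a variant of the encoding of convex obstacles in [4], which uses Knuth's cutpaths. We give a direct proof.

**Lemma 8.** *There are at most $258^{|A|}$ traces on A.*

*Proof.* Call an ordering of k given lines a *peeling* if there are τ₁ < … < τₖ such that, at τᵢ, the i-th line is strictly below all later lines. We may assume that each τᵢ lies in a slab. We first show that there are at most 4^k peelings.

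Start a pointer in the leftmost slab. The *leader* is the lowest remaining line over the pointer's slab. There are two moves: *delete* the leader, or *advance* to the first later slab with a different leader. The type determines the effect of each move.

Any peeling is produced by deleting when the leader is the next required line, and advancing otherwise. Indeed, by induction, the pointer never passes the slab of τᵢ before the i-th line is deleted.

If an advance makes v the leader in place of w, then w is below v over all earlier slabs. So v has never been the leader before. There are therefore at most k advances, and k deletions. A padded binary word of length 2k thus determines the peeling.

Now let W be a window met by k of the lines indexed by A. Each of them has a left and a right endpoint on ∂W. Split ∂W into its upper and lower chains, assigning the two common vertices to the upper chain. This divides the 2k endpoints into four classes: left or right, and upper or lower.

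The upper chain is the graph of a concave function. So a line whose left endpoint is on this chain lies strictly above the part of the chain to the left of that endpoint. Hence the left endpoints on the upper chain, read from left to right, give a peeling. After reflecting one or both axes, the same holds for the other three classes.

There are at most 2^{2k} choices of chains for the endpoints, 4^{2k} choices of the four orders, and 2^{2k} ways to merge the orders along the chains. This gives at most 256^k cyclic orders of the labelled endpoints. For each line missing W, we also specify whether it passes above or below W.

These data tell us, for every endpoint on $\ell_u$ and every v ≠ u, whether that endpoint is above or below $\ell_v$. Indeed, if $\ell_v$ meets W, then the part of ∂W above it is the clockwise arc from its left endpoint to its right endpoint. By (5), the data determine the trace. The number of traces is therefore at most

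$$\sum_k\binom{|A|}k2^{|A|-k}\,256^k=258^{|A|}.\qquad∎$$

### 4.2 Networks

A *network* on U ⊆ [n] is a finite directed multigraph with a window attached to each arc. All nodes have total degree at most 3. The elements of U are distinct nodes of degree at most 2, called *terminals*.

For a path π in the underlying undirected graph, let W(π) be the intersection of its windows if π is consistently directed. Otherwise let W(π) be empty. The *graph of the network* joins u, v ∈ U when $z_{uv}\in W(\pi)$ for some path π between them.

The *cycle rank* is the number of arcs, minus the number of nodes, plus the number of components.

**Lemma 9.** *A graph with a generic representation using at most h obstacles is the graph of a network of cycle rank at most h.*

*Proof.* Enclose the representation in an open axis-parallel box, and let Φ be the box minus the obstacles. From each obstacle corner, draw the maximal open vertical segments in Φ going up and going down, where they exist. These *walls* divide Φ into open trapezoids, possibly triangles. By genericity, no vertex lies on a wall or on an obstacle boundary.

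Let D have a node for each trapezoid and a left-to-right arc for each wall. Draw D without crossings in Φ, by joining an interior point of each trapezoid to the midpoints of its walls.

A bounded face of D has an arc on its boundary. Half of the corresponding wall runs inside that face. It cannot end on the box, so it ends on an obstacle. That obstacle is connected and avoids D, so it lies in the face. Thus D has at most h bounded faces, and its cycle rank is at most h.

The lines crossing a wall {c} × (y₁,y₂) form the strip y₁ < ct + s < y₂. Narrow this strip slightly, so that it contains the same points $z_{uv}$ and has none on its boundary. Then intersect it with a fixed window Δ containing all $z_{uv}$. This is the window of the corresponding arc.

Finally, replace each node of D by a directed path. The path first has one node for each incoming arc, then one terminal for each vertex in the trapezoid from left to right, and then one node for each outgoing arc. The new arcs get the window Δ. Vertices inside obstacles become isolated terminals. The degree conditions hold, and the cycle rank is unchanged.

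An unobstructed segment uv, read from left to right, gives a directed path whose windows all contain $z_{uv}$. Conversely, given such a path, the line uv meets all walls along it. Consider u, these intersection points in order, and v. Consecutive points of this list are joined by segments in Φ, because the trapezoids are convex. These segments cover uv, so uv is unobstructed. ∎

### 4.3 Forests

The next proof combines a balanced decomposition, as in [9], with a sampling form of fractional cascading [6].

**Lemma 10.** *Let |U| = m ≥ 2. The networks on U that are forests have $2^{O(m\log m)}$ different graphs.*

*Proof.* There are at most m^m ways to distribute the terminals among components. So it suffices to encode the graph of a tree network in O(m log m) bits.

**The hierarchy.** We recursively split the tree into subtrees, called *clusters*. Let $U_X$ be the set of terminals of a cluster X. A *port* of X is an arc with exactly one end in X.

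If $|U_X|\ge2$, we split X into two children by removing one arc, chosen as follows.

- If X has at most three ports, each child gets at most two thirds of the terminals. Each child then has at most four ports.
- If X has four ports, each child gets two of them. Each child then has three ports.

Such arcs exist by the usual centroid argument: in a tree of maximum degree 3 with r ≥ 4 distinguished leaves, some edge has at most 2r/3 of them on each side. This edge is not incident with a distinguished leaf. Apply this with a pendant leaf for each terminal in the first case, and for each port in the second. In the first case, if there are only two or three terminals, any arc separating two of them works.

Of any two consecutive splits along a branch, at least one is of the first kind. So the depth is O(log m). Both $\sum_X|U_X|$ and the number of clusters are therefore O(m log m).

For $u\in U_X$ and a port e of X, let W(u,e) be the window of the path that starts at u and ends with e. For arcs g and e, let W(g,e) be the window of the path that starts with g and ends with e.

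Suppose X is split at g into Y and Y′, and let $u\in U_Y$. For $v\in U_{Y'}$,

$$uv\text{ is an edge}\iff z_{uv}\in W(u,g)\cap W(v,g).\tag{6}$$

For a port e of X that is a port of Y′,

$$W(u,e)=W(u,g)\cap W(g,e).\tag{7}$$

In both cases the two subpaths share g. So their union is consistently directed exactly when both subpaths are.

**Reference sets.** Put $A_X=U$ at the root. For a child Y of X, let $A_Y$ be the union of $U_Y$ and a random sample of $A_X$ that takes each element independently with probability 1/4. Then $U_Y\subseteq A_Y\subseteq A_X$.

Each cluster has at most two children, so

$$\mathbb E\sum_X|A_X|\le\sum_X|U_X|+\tfrac12\,\mathbb E\sum_X|A_X|.$$

Thus $\mathbb E\sum_X|A_X|=O(m\log m)$.

**The code.** First write the shape of the hierarchy, the correspondence between the ports of parents and children, and each $U_Y$ and $A_Y$ as a subset of its parent's reference set. This takes $O(\sum_X(1+|A_X|))$ bits.

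Next, working upwards, we let the decoder recover the $A_X$-record of (u, W(u,e)) for every cluster X, every $u\in U_X$ and every port e of X. At the leaves of the hierarchy we write these records directly, using O(m log m) bits in total. At a cluster X split at g, there are two steps.

*Step 1: refine the records of each child Y from $A_Y$ to $A_X$.* Consider an interval endpoint a in a record for u. List the elements $v\in A_X\setminus\{u\}$ with $t_{uv}<a$, in decreasing order of $t_{uv}$. Let J be the number of elements before the first member of $A_Y$, or the length of the list if it has no such member.

The old initial segment and J determine the new initial segment. The endpoint a does not depend on the samples, so Pr(J ≥ i) ≤ (3/4)^i. Writing J in unary therefore takes at most 4 bits in expectation. The whole step has expected cost $O(|U_X|)$.

Since $U_X\subseteq A_X$, the refined records and (6) determine all adjacencies between the two children.

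*Step 2: obtain the remaining records for X.* For each port e of X, write the trace of W(g,e) on $A_X$. For each $u\in U_X$, also write one bit stating whether $\ell_u$ meets W(u,e). By Lemma 8 this costs $O(|A_X|)$ bits.

If e is a port of the child containing u, the required record is known from Step 1. Otherwise it follows from (7). Indeed, a nonempty intersection of two intervals has the larger left endpoint and the smaller right endpoint, so we take the corresponding initial segments.

Every two terminals are separated at some split, so the code determines the graph. Its expected length is O(m log m). Hence some choice of the samples gives a code of that length. ∎

### 4.4 Adding cycles

We may assume h ≤ n, since otherwise Theorem 2 is trivial. Consider a network on [n] of cycle rank at most h. We use a corridor decomposition, as in [10].

Repeatedly delete nodes of degree at most 1, and call what remains the *core*. Its nodes of degree 3 are *junctions*. In each component of the core that is a cycle, subdivide one arc, keeping its direction and window on both halves, and call the new node a junction too. No terminal is a junction.

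The junctions divide the core into paths, possibly closed, called *corridors*. A component of cycle rank r ≥ 2 has 2r − 2 junctions and 3r − 3 corridors. A cycle has one of each. So there are at most 2h junctions and at most 3h corridors.

Deleting the junctions from the whole network leaves a forest. Each of its trees is attached to the junctions by at most two arcs. Number the junctions, and record the following data.

1. The graph of this forest. By Lemma 10 there are $2^{O(n\log n)}$ possibilities.
2. For each consistently directed corridor, its first and last junction and the trace of its window on [n]. By Lemma 8, the number of possibilities is at most
$$(1+4h^2\,258^n)^{3h}\le258^{3hn}\,2^{O(n\log n)}.$$
3. For each terminal u, and each of the at most two paths π that start at u and stop on first reaching a junction: that junction, the direction of π if it has one, and the [n]-record of (u, W(π)). There are $2^{O(n\log n)}$ possibilities.

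A directed path from u to v either avoids the junctions, or consists of a path from item 3, some whole corridors, and another path from item 3. Conversely, any directed concatenation of this kind is a directed walk, and so contains a directed path from u to v. The data say which of these pieces have $z_{uv}$ in their window. They therefore determine the graph of the network.

By Lemma 9, summing over the $2^{O(n\log n)}$ types gives

$$f(h,n)\le258^{3hn}\,2^{O(n\log n)}.$$

Since 258³ < 2²⁵, Theorem 2 follows. ∎
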